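\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Optimal tolerance of DC electric field quantum sensors]{Multiple level crossings and the optimal tolerance of DC electric field quantum sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The beating of an electron in a double-well heterostructure can be used to test whether a DC electric field is close to a target value. We determine the best tolerance that such a test can have. Suppose that the field acts over a length $L$ for a time $T$, and that the sensor fires with probability at least $P_0$ at the target and at most $\epsilon$ outside a window of half-width $\Delta$. Then $\Delta\ge 2\hbar\arccosh\sqrt{P_0/\epsilon}\,/(eLT)$. We prove that, for weak target fields, static heterostructures made of two materials come arbitrarily close to this limit, with the electron prepared in the first well and detected in the last one. An explicit design is within a factor two of the limit. The cost $\epsilon^{-1/2}$ of a double well is thus replaced by $\log(1/\epsilon)$.
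\end{abstract}

\maketitle

\section{Introduction}

In a DC electric field the levels of a double well turn into resonances, and two of them may cross at a critical field $F_C$. If their real parts repel while their imaginary parts intersect, the crossing is said to be of Type~$I$ \cite{Avron,GS}. The electron then beats between the wells, as observed in GaAs/AlGaAs heterostructures \cite{Leo,Roskos}. Sacchetti \cite{S24,S26} proposed to use this effect as a sensor that tells whether the field is close to $F_C$. In \cite{S26} he found numerically two double wells with a single crossing and with relative tolerances of about $1\%$ and $0.05\%$.

A tolerance $\Delta$ can always be reduced by waiting longer, by using a longer device, or by accepting more false alarms. One should therefore ask how small the product $\Delta LT$ can be, where $L$ is the length and $T$ the response time, when the probability of a false alarm is at most $\epsilon$ and that of a correct detection is at least $P_0$. In this paper we show that, for a field confined to the device, the answer is
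\begin{equation}\label{main}
\inf\ \frac{e\,\Delta\,LT}{\hbar}=2\arccosh\sqrt{P_0/\epsilon}.
\end{equation}
More precisely:
\begin{itemize}
\item[-] no sensor does better than (\ref{main}), even with time-dependent control and arbitrary states and measurements (Theorem~\ref{T2});
\item[-] static heterostructures made of the two materials of \cite{S26} approach (\ref{main}), and false alarms are controlled at every real value of the field (Theorem~\ref{T3});
\item[-] an explicit structure with $n+1$ wells is within a factor two of (\ref{main}) for $\epsilon=8^{-n}$, and its beating amplitude is the $n$-th power of that of a double well (Theorem~\ref{T4}).
\end{itemize}
The two constructions also work in the uniform field of \cite{S26}. They are asymptotic results for thick barriers and weak target fields.

Several earlier ideas enter our analysis. The extremal line shape is that of Dolph \cite{Dolph} and van der Maas \cite{Maas} for antennas. The lower bound is a short consequence of an inequality of Duffin and Schaeffer \cite{DS,Boas}, and is a continuous-time version of the polynomial method for small-error quantum algorithms \cite{BCWZ}. Chebyshev line shapes and binary decisions have been obtained with sequences of control pulses \cite{LYC,SMCL}. A heterostructure has no such control, and the main new point is that it does not need any. Our explicit design uses the spin-rotation chain of \cite{Majorana,CS,CDEL}. Lattice probes have been studied for other sensing tasks in \cite{HYB,Liu}, and heterostructures with a prescribed stationary reflectance were designed in \cite{BM}. Reducing a multiple well to an interaction matrix is classical \cite{HS}. Here we must prescribe that matrix and control the error at all fields.

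In Section~\ref{S2} we introduce the model and reduce it to a finite chain. Section~\ref{S3} contains the results on the tolerance, and Section~\ref{S4} discusses their scope. The lower bound is proved in Appendix~\ref{A1}, the reduction in Appendix~\ref{A2}, and the existence of optimal chains in Appendix~\ref{A3}.

\section{Method: from heterostructures to chains}\label{S2}

We put $\hbar=e=1$. Consider $n+1$ GaAs wells in an AlGaAs matrix, with centres $0=c_0<\dots<c_n$ and half-widths $r_0,\dots,r_n$. The length of the device is $L=c_n+r_0+r_n$. The envelope function evolves with
\begin{equation}\label{H}
H_F=-\frac{d}{dx}\,p(x)\frac{d}{dx}+W(x)-FX(x).
\end{equation}
In the wells $p=p_w=1/2m_w^\star$ and $W=-V_0<0$. Elsewhere $p=p_b=1/2m_b^\star$ and $W=0$. We allow two field profiles:
\begin{itemize}
\item[-] the \emph{uniform} field $X(x)=x$, as in \cite{S26};
\item[-] the \emph{confined} field, for which $X(x)$ is the point of $[-r_0,c_n+r_n]$ nearest to $x$.
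\end{itemize}
The operator $H_F$ is self-adjoint on the set of $\psi\in L^2(\R)$ such that $\psi,p\psi'\in AC_{loc}$ and $H_F\psi\in L^2(\R)$. This is \cite[Theorem 1]{S26} for a Stark potential, and it is standard when $FX$ is bounded. The domain encodes the BenDaniel--Duke matching conditions.

Fix a binding energy $\beta\in(0,V_0)$ and define $k$, $\kappa$ and $r\in(0,\pi/2k)$ by
\[
p_wk^2=V_0-\beta,\qquad p_b\kappa^2=\beta,\qquad p_wk\tan kr=p_b\kappa .
\]
At zero field the isolated well $(-r,r)$ has ground state energy $-\beta$. Let $\varphi>0$ be its normalized ground state and let $\varphi_j=\varphi(\cdot-c_j)$. The electron starts in the first well, and the sensor fires if at time $T$ it is found in the level of the last well. The relevant quantity is
\[
P(F,t)=\big|\langle\varphi_n,e^{-itH_F}\varphi_0\rangle\big|^2 .
\]
Given $0<\epsilon<P_0<1$, we say that the sensor has \emph{tolerance} $\Delta$ if
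\begin{equation}\label{tol}
P(F_C,T)\ge P_0,\qquad P(F,T)\le\epsilon\quad\text{for all real $F$ with }|F-F_C|\ge\Delta .
\end{equation}
This definition excludes any second critical field.

A \emph{chain} is a pair $(J,Q)$ of real matrices on $\C^{n+1}$, with basis $e_0,\dots,e_n$. Here $J$ is symmetric and tridiagonal with positive off-diagonal entries, the \emph{couplings}. The matrix $Q$ is diagonal, with entries $0=Q_0\le\dots\le Q_n=1$, the \emph{positions}. The \emph{response} of the chain is
\[
a(f)=\langle e_n,e^{-i(J-fQ)}e_0\rangle,\qquad f\in\R .
\]
Reversing the sign of a coupling only reverses the sign of $a$. Adding a constant to $J$ multiplies $a$ by a phase. We will use the following estimates repeatedly.

\begin{lemma}\label{L1}
Let $H$ be self-adjoint and $t\in\R$.

(i) If $\Psi:\C^{n+1}\to D(H)$ is linear and $K$ is a Hermitian matrix, then $\|e^{-itH}\Psi-\Psi e^{-itK}\|\le|t|\,\|H\Psi-\Psi K\|$.

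(ii) If $\psi,\chi\in D(H)$ and $E,E'\in\R$, then
\[
|E-E'|\,|\langle\chi,e^{-itH}\psi\rangle|\le\|\chi\|\,\|(H-E)\psi\|+\|\psi\|\,\|(H-E')\chi\| .
\]
\end{lemma}

Part (i) is Duhamel's formula. For (ii), write $E'-E=(H-E)-(H-E')$ and note that $H$ commutes with $e^{-itH}$. Taking $E=0$ and $E'=-f$ in (ii) gives
\begin{equation}\label{tail}
|a(f)|\le(\|Je_0\|+\|Je_n\|)/|f| .
\end{equation}

Given a response time $T>1$ and a target $F_C\ge0$, we set
\begin{equation}\label{par}
\ell=\kappa^{-1}\log T,\qquad \eta=\ell^{-1}+F_C\ell,\qquad f=(F-F_C)LT .
\end{equation}
The length $\ell$ will be the approximate spacing of the wells. Thus $\eta$ is small when the barriers are thick and the potential drop across each of them is small.

\begin{theorem}\label{T1}
Let $(J,Q)$ be a chain with $Q_j=j/n$, and choose either field profile. There are $\eta_0,C>0$, depending only on the chain, the materials and $\beta$, with the following property. If $\eta\le\eta_0$, there is a heterostructure with $|r_j-r|\le C\eta$ and $|c_j-c_{j-1}-\ell|\le C\eta\ell$ such that
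\[
\sup_{F\in\R}\big|P(F,T)-|a(f)|^2\big|\le C\sqrt\eta .
\]
\end{theorem}

The proof is in Appendix~\ref{A2}. The widths of the wells are tuned so that all $n+1$ levels are aligned at $F_C$, and the widths of the barriers fix the couplings. The outer barriers are much thicker than the inner ones, as in a Type~$I$ crossing, so the electron does not escape before time $T$. No expansion in resonances is needed.

\section{Results: the optimal tolerance}\label{S3}

We begin with the limit that every sensor must obey.

\begin{theorem}\label{T2}
Let a quantum system evolve with $H(t)-(F-F_C)X$. Assume that $H(t)$ does not depend on $F$ and generates a strongly continuous unitary propagator, and that $X$ is self-adjoint with spectrum in an interval of length $L$. Let $P(F)$ be the probability of a given outcome of a measurement at time $T$, for a given initial state. If $P(F)\le\epsilon$ whenever $|F-F_C|\ge\Delta$, then
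\[
P(F_C)\le\epsilon\cosh^2(\Delta LT/2).
\]
In particular, for a confined field, (\ref{tol}) implies $\Delta LT\ge\delta_\star:=2\arccosh\sqrt{P_0/\epsilon}$.
\end{theorem}

The proof is in Appendix~\ref{A1}. Our main result is that heterostructures reach this limit. In fact, a large class of line shapes can be prescribed.

\begin{theorem}\label{T3}
Choose either field profile.

(i) Let $w\in L^1(0,1)$ with $\|w\|_1\le1$, let $\hat w(f)=\int_0^1w(s)e^{ifs}ds$, and let $\zeta>0$. There are $n$ and $\eta_0>0$ such that, whenever $\eta\le\eta_0$, some heterostructure with $n+1$ wells satisfies
\[
\sup_{F\in\R}\big|P(F,T)-|\hat w(f)|^2\big|<\zeta .
\]

(ii) Let $0<\epsilon<P_0<1$ and $\delta>\delta_\star$. There are $n$ and $\eta_0>0$ such that, whenever $\eta\le\eta_0$, some heterostructure with $n+1$ wells has tolerance $\Delta=\delta/(LT)$.
\end{theorem}

The mechanism is the following. Groups of wells split the initial state into several widely separated energy bands. Each band spends a different fraction $s$ of the time near the last well, and so it acquires the phase $e^{ifs}$. All bands enter the last well at time $T$, where they interfere. The structure is thus a multi-path interferometer that needs no external control.

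\begin{proof}
In Appendix~\ref{A3} we show that $\hat w$ is a uniform limit on $\R$ of responses of chains with $Q_j=j/n$. Together with Theorem~\ref{T1}, this gives (i).

For (ii), choose $\delta_0\in(\delta_\star,\delta)$ and $c\in(\sqrt{P_0},1)$ with $c/\cosh(\delta_0/2)<\sqrt\epsilon$. The function $y(t)=\cos\big(t\sqrt{f^2-\delta_0^2}\big)$ satisfies
\[
y(t)=\cos ft+\delta_0^2\int_0^t\frac{\sin f(t-s)}{f}\,y(s)\,ds .
\]
Both $\cos ft$ and $f^{-1}\sin ft$ are Fourier transforms of positive measures on $[-t,t]$. By iteration the same is true of $y(t)$, and the total mass is $\cosh\delta_0t$. Hence
\[
\Phi(f)=\frac{\cos\big(\frac12\sqrt{f^2-\delta_0^2}\big)}{\cosh(\delta_0/2)}
\]
is the Fourier transform of a probability measure on $[-\frac12,\frac12]$. This is the window of \cite{Maas}. With $\nu=\delta_0/\delta$, the function
\[
c\,e^{if/2}\,\Phi(\nu f)\,\frac{\sin((1-\nu)f/2)}{(1-\nu)f/2}
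\]
equals $\hat w(f)$ for a density $w\ge0$ on $(0,1)$ of mass $c$. We have $|\hat w(0)|^2=c^2>P_0$, and $|\hat w(f)|^2\le c^2/\cosh^2(\delta_0/2)<\epsilon$ for $|f|\ge\delta$. Now apply (i) with $\zeta$ small.
\end{proof}

Theorems \ref{T2} and \ref{T3} prove (\ref{main}). Theorem~\ref{T3} does not bound the number of wells, so we also give a design that needs only a few. Take
\begin{equation}\label{Kr}
J_{jj}=0,\qquad J_{j-1,j}=\frac\pi2\sqrt{j(n+1-j)},\qquad Q_j=\frac jn .
\end{equation}

\begin{theorem}\label{T4}
Let $\xi=f/(\pi n)$ and $\rho=\sqrt{1+\xi^2}$. The heterostructure constructed in Theorem~\ref{T1} from the chain (\ref{Kr}) satisfies, uniformly in $F\in\R$,
\begin{equation}\label{shape}
P(F,T)=\left[\frac{\sin(\pi\rho/2)}{\rho}\right]^{2n}+O(\sqrt\eta),\qquad
\sup_{t\in\R}P(F,t)=\frac{1}{(1+\xi^2)^{n}}+O(\sqrt\eta).
\end{equation}
For $\epsilon=8^{-n}$, $P_0\in[\frac12,1)$ and $\eta$ small enough, it has tolerance $\Delta=1.3\,\pi n/(LT)<2\delta_\star/(LT)$.
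\end{theorem}

\begin{proof}
Up to a constant, $J-fQ=\pi(S_x-\xi S_z)$, where $S_x,S_z$ are the spin $n/2$ matrices. Regard this spin as $n$ spins $1/2$, so that $e_0$ and $e_n$ are the two fully polarized states. Each spin flips with probability $\rho^{-2}\sin^2(\pi\rho t/2)$. Therefore
\begin{equation}\label{spin}
|\langle e_n,e^{-it(J-fQ)}e_0\rangle|=|\rho^{-1}\sin(\pi\rho t/2)|^n ,
\end{equation}
and the first formula follows from Theorem~\ref{T1}. The second one is proved at the end of Appendix~\ref{A2}.

Let $g=\rho^{-2}\sin^2(\pi\rho/2)$. If $|\xi|\ge1.3$, then $\rho>13/8$. On $[13/8,2]$ the function $g$ decreases from $(8/13)^2\sin^2(3\pi/16)<0.12$ to $0$. Its later maxima occur where $y=\pi\rho/2$ solves $\tan y=y$. There $y>4.4$ and $g=\pi^2/(4+4y^2)<\pi^2/80$. So $\sup_{|\xi|\ge1.3}g<1/8$, while $g=1$ at $\xi=0$, and (\ref{tol}) follows. Finally, $\delta_\star\ge n\log8$ when $P_0\ge\frac12$, and $1.3\pi<2\log8$.
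\end{proof}

For $n=1$, (\ref{shape}) is the Lorentzian line shape behind the sensor of \cite{S24,S26}. No other tuning of two levels removes its slow decay. Indeed, a two-site chain with coupling $\gamma$ has
\[
|a(f)|^2=\frac{\gamma^2\sin^2R}{R^2},\qquad R(f)=\sqrt{\gamma^2+(f-f_0)^2/4},
\]
for some $f_0$. If $|a(0)|^2\ge\frac12$, then $\gamma^2\ge\frac12$ and $R(0)\le\sqrt2\gamma$. Hence, for any $\delta>0$, there is $f\ge\delta$ with $\sin^2R=1$ and $R\le\sqrt2\gamma+\delta/2+\pi$. The condition $|a(f)|^2\le\epsilon$ for $f\ge\delta=\Delta LT$ then forces
\begin{equation}\label{two}
\Delta LT>\sqrt{2/\epsilon}-9 .
\end{equation}
Table~\ref{Tab} compares the three formulas.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
$\epsilon$ & two levels, (\ref{two}) & Theorem \ref{T4} & optimum, (\ref{main})\\
\hline
$8^{-3}\approx2\cdot10^{-3}$ & $>23$ & $12.3$ \ (4 wells) & $7.6$\\
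$8^{-5}\approx3\cdot10^{-5}$ & $>247$ & $20.4$ \ (6 wells) & $11.8$\\
$8^{-7}\approx5\cdot10^{-7}$ & $>2039$ & $28.6$ \ (8 wells) & $15.9$\\
\hline
\end{tabular}
\caption{Values of $e\Delta LT/\hbar$ for $P_0$ close to $1$.}\label{Tab}
\end{table}

\begin{remark}
For the first device of \cite{S26}, the reported level splittings are $0.079$ meV at $F_C$ and $0.275$ meV at $1.01F_C$. In a two-level model their ratio is $1/\rho$, so the beating amplitude at $1\%$ from the target is still about $0.08$. With $n+1$ wells, the same $L/n$ and the same $T$, the leading term of (\ref{shape}) is $(0.08)^n$. This only illustrates the formula, since we have not estimated the remainder at those parameters.
\end{remark}

\begin{remark}
Fix a small $\theta>0$ and take $\ell=\theta/F_C$. Then $\eta=\theta+F_C/\theta$, so the theorems apply to every sufficiently weak target, and the relative tolerance is $\Delta/F_C=O(e^{-\kappa\theta/F_C})$. A dilation maps $(V_0,F_C)$ to $(\lambda^2V_0,\lambda^3F_C)$, so any given target is also covered if the wells are deep enough. For fixed materials, a strong target can be moved into the weak regime by subtracting a known bias.
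\end{remark}

\section{Conclusion}\label{S4}

Formula (\ref{main}) gives the exact trade-off between tolerance, length, response time and error probabilities for a sensor that tests one value of a DC field. A double well misses it by a factor that grows like $\epsilon^{-1/2}/\log(1/\epsilon)$. Adding wells of the same material closes this gap, and neither control pulses nor states spread over several wells are required. The explicit design (\ref{Kr}) also keeps the simple readout of \cite{S26}: by (\ref{shape}), it is enough to check whether the last well is ever significantly populated.

The results have some limits. We have not estimated $\eta_0$, and the number of wells in Theorem~\ref{T3} may be very large. The levels must be aligned with an accuracy better than $1/T$. As in \cite{S26}, the model has no dephasing. In a real sample the coherence time bounds $T$, and (\ref{main}) then bounds the tolerance. Finally, the lower bound needs a field that acts over a finite length, while the constructions do not.

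\appendix

\section{The lower bound}\label{A1}

We use the inequality of Duffin and Schaeffer \cite{DS}, see also \cite[\S6.2]{Boas}. If $G$ is an entire function of exponential type at most $\tau$, real and bounded in modulus by $M$ on $\R$, then $|G(x+iy)|\le M\cosh\tau y$.

\begin{proof}[Proof of Theorem \ref{T2}]
By enlarging the Hilbert space we may assume that the initial state is a unit vector $\psi$ and that the outcome corresponds to a projection $\Pi$. Adding a constant to $X$ only changes a phase, so we may assume that $\|X\|\le L/2$. Let $f=(F-F_C)LT$ and $\delta=\Delta LT$. By the Dyson series, the propagator $U_f$ from $0$ to $T$ is entire in $f$, and $\|U_f\|\le e^{|f|/2}$.

Suppose that $P(F_C)>0$, and put
\[
\chi=\Pi U_0\psi/\sqrt{P(F_C)},\qquad b(f)=\langle\chi,U_f\psi\rangle .
\]
Then $b(0)=\sqrt{P(F_C)}$, and $|b(f)|\le\sqrt\epsilon$ for real $f$ with $|f|\ge\delta$. Replace $b$ by the average of the four functions $b(\pm f)$ and $\overline{b(\pm\bar f)}$. This keeps both properties and makes $b$ even and real on $\R$. Hence $G(z)=b(\sqrt{z^2+\delta^2})$ is entire of type at most $1/2$, and on $\R$ it is real and bounded by $\sqrt\epsilon$. We conclude that $b(0)=G(i\delta)\le\sqrt\epsilon\cosh(\delta/2)$.
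\end{proof}

\section{Realization of a chain by a heterostructure}\label{A2}

Here we prove Theorem~\ref{T1}. We reverse the signs of the couplings, so that $J_{j-1,j}<0$. Let $N=\varphi(0)$, $\theta=F_C\ell$ and $d_j=c_j-c_{j-1}$. The widths will be chosen in the box
\begin{equation}\label{box}
|r_j-r|\le A\eta\quad(0\le j\le n),\qquad|d_j-\ell|\le A\eta\ell\quad(1\le j\le n).
\end{equation}
We take $\eta$ so small that $A\eta\le\varrho$, where $\varrho\le\min(\frac14,\frac r2)$ is fixed and $k(r+\varrho)<\pi/2$. Then $F_CX=O(\theta)$ on $[-3\ell,c_n+3\ell]$. Until $A$ is chosen, all constants are independent of it.

\subsection{Solutions between adjacent wells}
Let $y$ solve $(H_{F_C}+\beta)y=0$ on $(c_j,c_{j+1})$, with $y(c_{j+1})=0$ and $y'(c_{j+1})=-1$. We follow $y$ towards the left. In the half well, $y=k^{-1}\sin k(c_{j+1}-x)+O(\theta)$ in $C^1$. So $\sigma=-y'/y$ enters the barrier with a value between two positive constants.

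Let $s$ be the distance from the right edge of the barrier. Then $d\sigma/ds=\kappa^2-\sigma^2+O(\theta)$, so $\sigma$ stays positive. Writing the right-hand side as $-(\sigma+\kappa)(\sigma-\kappa)+O(\theta)$, we obtain
\begin{equation}\label{ric}
\sigma=\kappa+O(\theta+e^{-\kappa s}).
\end{equation}
At the left edge $\sigma=\kappa+O(\eta)$. By the definition of $r$, in the right half of well $j$ the solution is a positive multiple of $\cos k(x-c_j-r_j+r)+O(\eta)$, in $C^1$.

Define $h_j=Ny/y(c_j)$ on $[c_j,c_{j+1}]$ and $h_j=0$ beyond $c_{j+1}$. The last statement and the integral of (\ref{ric}) give
\begin{equation}\label{der}
h_j'(c_j+)=Nk\tan k(r_j-r)+O(\eta),\qquad\log\big(-h_j'(c_{j+1}-)\big)=-\kappa d_{j+1}+O(\eta\ell).
\end{equation}
We define $h_j$ to the left of $c_j$ in the same way.

To the right of $c_n$ we use instead the solution with $\sigma=\kappa$ at $c_n+3\ell$, for which (\ref{ric}) and the first formula in (\ref{der}) still hold. We cut it off smoothly on the last unit interval, where it is $O(e^{-2\kappa\ell})=O(T^{-2})$ together with its derivative. We do the same to the left of $c_0$.

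Each $h_j$ is then continuous with compact support, and
\begin{equation}\label{hat}
(H_{F_C}+\beta)h_j=\sum_{|i-j|\le1}\mu_{ij}\,\delta_{c_i}+O_{L^2}(T^{-2}),
\end{equation}
where $\mu_{ij}$ is $-p_w$ times the jump of $h_j'$ at $c_i$. The matrix $\mu$ is symmetric, because $p(h_jh_{j+1}'-h_j'h_{j+1})$ is constant on $(c_j,c_{j+1})$. By (\ref{der}), its off-diagonal entries are negative.

\subsection{Choice of the widths}
We want to have $N\mu=J/T$ exactly. Since $T=e^{\kappa\ell}$, (\ref{der}) gives
\begin{align*}
N\mu_{jj}-J_{jj}/T&=-2N^2p_wk\tan k(r_j-r)+O(\eta),\\
\log\frac{N\mu_{j-1,j}}{J_{j-1,j}/T}&=-\kappa(d_j-\ell)+O(\eta\ell).
\end{align*}
These $2n+1$ functions are continuous on the box (\ref{box}). If $A$ is large enough, each of them has opposite signs on the two faces that correspond to its own variable. By the Poincar\'e--Miranda theorem \cite{Kulpa} they have a common zero. We fix this $A$ and these widths.

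Let $x$ lie in a barrier next to well $j$ and in the support of $h_j$, away from the cut-off. Let $s$ be its distance from the far end of that barrier. Integration of (\ref{ric}) gives
\[
h_j(x)=\varphi_j(x)\exp O\big(\eta+\theta|x-c_j|+e^{-\kappa s}\big).
\]
In well $j$ we have $h_j=\varphi_j+O(\eta)$, and on the rest of its support $h_j=O(e^{-\kappa\ell/2})$. Since $\varphi$ decays like $e^{-\kappa|x|}$, it follows that
\begin{equation}\label{loc}
\|h_j-\varphi_j\|=O(\eta),\qquad\|(x-c_j)h_j\|=O(1).
\end{equation}

\subsection{Quasimodes}
We now remove the Dirac masses in (\ref{hat}). Let $H_i$ be the operator of well $i$ alone at zero field, with ground state energy $-\beta_i$ and normalized ground state $\tilde\varphi_i>0$. From the explicit formulas for a square well, $\beta_i=\beta+O(\eta)$, $\tilde\varphi_i(c_i)=N+O(\eta)$ and $\|\tilde\varphi_i-\varphi_i\|=O(\eta)$.

The form of $H_i+\beta_i$ is coercive on $H^1\cap\tilde\varphi_i^{\perp}$, uniformly in $r_i$. The functional $\delta_{c_i}-\tilde\varphi_i(c_i)\tilde\varphi_i$ is bounded on $H^1$ and vanishes on $\tilde\varphi_i$. So there is $z_i$ with
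\[
(H_i+\beta_i)z_i=\delta_{c_i}-\tilde\varphi_i(c_i)\tilde\varphi_i,\qquad\|z_i\|_{H^1}=O(1).
\]
Let $\chi_i$ be a smooth cut-off, equal to $1$ for $|x-c_i|\le\ell/4$ and to $0$ for $|x-c_i|\ge\ell/2$, whose first two derivatives are $O(1/\ell)$. On its support, $H_{F_C}+\beta$ and $H_i+\beta_i$ differ by a function of size $O(\eta)$. Hence
\[
(H_{F_C}+\beta)\chi_iz_i=\delta_{c_i}-N\varphi_i+O_{L^2}(\eta).
\]

Put $\psi_j=h_j-\sum_i\mu_{ij}\chi_iz_i$. The Dirac masses cancel and $\psi_j$ has compact support, so $\psi_j\in D(H_F)$ for every $F$. We use $N\mu=J/T$, (\ref{loc}) and $|X(x)-c_j|\le|x-c_j|$ to get, in $L^2$,
\[
\psi_j=\varphi_j+O(\eta),\qquad(X-c_j)\psi_j=O(1),\qquad T(H_{F_C}+\beta)\psi_j=\sum_iJ_{ij}\psi_i+O(\eta).
\]
Moreover $c_j/L=j/n+O(\eta)$ and $1/L=O(\eta)$. Define $\Psi e_j=\psi_j$. Then $\Psi^*\Psi=1+O(\eta)$ and, for every real $F$,
\begin{equation}\label{quasi}
T(H_F+\beta)\Psi=\Psi(J-fQ)+O\big(\eta(1+|f|)\big).
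\end{equation}

\subsection{Time evolution}
If $|f|\le\eta^{-1/2}$, then (\ref{quasi}) and Lemma~\ref{L1}(i) give
\begin{equation}\label{near}
|\langle\varphi_n,e^{-itH_F}\varphi_0\rangle|=|\langle e_n,e^{-i(t/T)(J-fQ)}e_0\rangle|+O(\sqrt\eta),\qquad0\le t\le T .
\end{equation}
If $|f|\ge\eta^{-1/2}$, we apply Lemma~\ref{L1}(ii) to $T(H_F+\beta)$, with the vectors $\psi_0,\psi_n$ and with $E=0$, $E'=-f$. By (\ref{quasi}) both residuals are $O(1+\eta|f|)$. Therefore
\begin{equation}\label{far}
|\langle\varphi_n,e^{-itH_F}\varphi_0\rangle|=O(|f|^{-1}+\eta)=O(\sqrt\eta)\qquad\text{for all }t\in\R .
\end{equation}
In this range $a(f)=O(\sqrt\eta)$ too, by (\ref{tail}). Theorem~\ref{T1} is proved. $\Box$

It remains to prove the second formula in (\ref{shape}). By (\ref{far}) we may assume that $|f|\le\eta^{-1/2}$. The lower bound follows from (\ref{spin}) and (\ref{near}) at $t=T/\rho$.

For the upper bound, let $v_0,\dots,v_n$ be orthonormal eigenvectors of $J-fQ$. Their eigenvalues are spaced by $\pi\rho\ge\pi$. So (\ref{quasi}) and Lemma~\ref{L1}(ii) give $\langle\Psi v_l,e^{-itH_F}\Psi v_m\rangle=O(\sqrt\eta)$ for $l\ne m$ and all $t$. Hence
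\[
|\langle\varphi_n,e^{-itH_F}\varphi_0\rangle|\le\sum_m|\langle e_0,v_m\rangle\langle e_n,v_m\rangle|+O(\sqrt\eta).
\]
The vector $v_m$ is the symmetric state with $m$ spins along the rotation axis and $n-m$ spins against it. This axis makes an angle $\alpha$ with the $z$ axis, where $\sin\alpha=1/\rho$. The $m$-th term is thus $\binom nm(\sin\frac\alpha2\cos\frac\alpha2)^n$, and the sum is $\rho^{-n}$. $\Box$

\section{Chains with a prescribed response}\label{A3}

We prove that $\hat w$ is a uniform limit of responses of equally spaced chains. By (\ref{tail}), all responses belong to the space $C_0(\R)$ of continuous functions that vanish at infinity.

A \emph{step chain} has $Q=0$ on its first $n_-$ sites and $Q=1$ on the other $n_+$ sites, with $n_\pm$ even and at least $4$. Let $\K$ be the closure in $C_0(\R)$ of the set of responses of step chains. It is invariant under multiplication by phases.

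\subsection{Insertion of sites}
We call a link \emph{inner} if it does not touch the first or the last site.

\begin{lemma}\label{L2}
Replace an inner link of coupling $\gamma$ by three links of couplings $\sqrt{\gamma K}$, $K$, $\sqrt{\gamma K}$. Give the two new sites zero diagonal entries and any positions compatible with the ordering. Then add $\pi$ to $J$. The product of the couplings is multiplied by $K^2$, and the new response converges uniformly on $\R$ to the old one as $K\to\infty$.
\end{lemma}

\begin{proof}
Let the link join the sites $j$ and $j+1$, and let $(J',Q')$ be the new chain before $\pi$ is added. Extend a vector $v$ to a vector $\Psi v$ by giving the two new sites, in order, the values $-\sqrt{\gamma/K}\,v_{j+1}$ and $-\sqrt{\gamma/K}\,v_j$. Then $J'\Psi v$ vanishes on the new sites. On the old sites it equals $J^-v$, where $J^-$ is $J$ with $\gamma$ replaced by $-\gamma$. Thus
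\[
(J'-fQ')\Psi=\Psi(J^--fQ)+O\big((1+|f|)K^{-1/2}\big).
\]
Since $\Psi e_0=e_0$, Lemma~\ref{L1}(i) shows that the response tends to $-a(f)$ locally uniformly. The link is inner, so the bound (\ref{tail}) does not depend on $K$ and the convergence is uniform. Adding $\pi$ corrects the sign.
\end{proof}

\begin{lemma}\label{L3}
Every element of $\K$ is a uniform limit of responses of chains with $Q_j=j/n$.
\end{lemma}

\begin{proof}
Take a step chain and a large odd number $n$. Move its first $n_-$ sites to the first $n_-$ points of the grid $\{j/n\}$, and its other sites to the last $n_+$ points. The response changes by at most $|f|(n_-+n_+)/n$, and (\ref{tail}) is unchanged. So the change tends to zero uniformly as $n\to\infty$. An even number of grid points is left vacant. We fill them two at a time by Lemma~\ref{L2}, each time with an arbitrarily small error.
\end{proof}

\subsection{Superposition of chains}
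The next lemma is the key step. It shows that a single chain can simulate several chains placed in parallel.

\begin{lemma}\label{L4}
The set $\K$ is convex.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_m$ be responses of step chains $(J_i,Q_i)$, and let $w_i>0$ with $\sum w_i=1$. Fix $\zeta>0$. By repeating some of the chains, we may assume that $w_i\le\zeta$ for all $i$. Put
\[
\lambda_i=2^i,\qquad D_i=\prod_{j\ne i}(\lambda_i-\lambda_j).
\]
The differences $\lambda_i-\lambda_j$ with $i\ne j$ are distinct nonzero integers. Let $\Pi_i$ be the product of the couplings of $J_i$. By Lemma~\ref{L2}, and at the cost of changing each $a_i$ by at most $\zeta$, we may assume that all the chains have the same $n_\pm$ and that
\begin{equation}\label{bal}
w_i\,\Pi_i\,D_i^{\,n_-+n_+}=\Gamma\qquad\text{does not depend on }i .
\end{equation}
Indeed, we first equalize the sizes. We then make one more insertion in each chain, with values $K_i$ that are large and in the ratios required by (\ref{bal}).

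The matrix $J_i$ consists of a left block $A_i$, a right block $B_i$ and a coupling $g_i$ between them. Thus $\Pi_i=\Pi_i^-g_i\Pi_i^+$, where $\Pi_i^\mp$ are the products of the couplings in $A_i$ and $B_i$.

We need two standard facts \cite{BG}. A probability measure with finite support is the spectral measure, at the first site, of a unique symmetric tridiagonal matrix with positive couplings. If such a matrix has characteristic polynomial $q$ and product of couplings $\Pi$, then the first and last components $\alpha,\omega$ of a real normalized eigenvector with eigenvalue $E$ satisfy
\begin{equation}\label{ends}
\alpha\,\omega=\Pi/q'(E).
\end{equation}
This is the residue at $E$ of the corner entry $\Pi/q(z)$ of the resolvent.

Let $E_{il}$, $\alpha_{il}>0$, $\omega_{il}$ and $q_i$ be these data for $A_i$. For large $\Lambda\in2\pi\mathbb N$, let $A$ be the matrix of size $mn_-$ with spectral measure
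\[
\sum_{i,l}w_i\alpha_{il}^2\,\delta_{\Lambda\lambda_i+E_{il}} .
\]
Its characteristic polynomial $q$ satisfies
\[
q'(\Lambda\lambda_i+E_{il})=q_i'(E_{il})\,\Lambda^{(m-1)n_-}D_i^{\,n_-}\big(1+O(\Lambda^{-1})\big).
\]
By (\ref{ends}), the last components of its eigenvectors are therefore proportional to
\[
\frac{\omega_{il}}{\sqrt{w_i}\,\Pi_i^-D_i^{\,n_-}}\big(1+O(\Lambda^{-1})\big).
\]
We identify $A$ unitarily with $\bigoplus_i(\Lambda\lambda_i+A_i)$ by matching eigenvectors. The first site of $A$ becomes $\sum_i\sqrt{w_i}\,x_i$, where $x_i$ is the first site of $A_i$. As $\Lambda\to\infty$, the last site of $A$ tends to the vector whose $i$-th component is $\gamma_i^-$ times the last site of $A_i$. Here
\[
\gamma_i^\mp=\frac{C_\mp}{\sqrt{w_i}\,\Pi_i^\mp D_i^{\,n_\mp}},
\]
and $C_\mp>0$ are fixed by $\sum_i(\gamma_i^\mp)^2=1$.

The mirror construction gives $B\simeq\bigoplus_i(\Lambda\lambda_i+B_i)$. Its last site is $\sum_i\sqrt{w_i}\,y_i$, where $y_i$ is the last site of $B_i$. Its first site tends to the vector with components $\gamma_i^+$ on the first sites of the $B_i$.

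Join $A$ and $B$ with the coupling $g=\Gamma/(C_-C_+)$, and put $Q=0$ on $A$ and $Q=1$ on $B$. This is a step chain $(J,Q)$. By (\ref{bal}), $g\gamma_i^-\gamma_i^+=g_i$ for every $i$. Under our identification, therefore,
\[
J-fQ=\Lambda\mathcal D+V,\qquad\mathcal D=\bigoplus_i\lambda_i ,
\]
where $V$ is bounded uniformly in $\Lambda$ for bounded $f$, and its diagonal blocks tend to $J_i-fQ_i$. The response is
\[
a=\sum_{i,j}\sqrt{w_iw_j}\,a_{ji},\qquad a_{ji}(f)=\langle y_j,e^{-i(J-fQ)}x_i\rangle .
\]

Fix $R>0$, and consider first $|f|\le R$. In the interaction picture with respect to $\Lambda\mathcal D$, the off-diagonal blocks of $V$ oscillate with frequencies at least $\Lambda$. One integration by parts in Duhamel's formula shows that they contribute $O(\Lambda^{-1})$. Also $e^{-i\Lambda\mathcal D}=1$. Hence $a\to\sum_iw_ia_i$ uniformly for $|f|\le R$.

Now let $|f|\ge R$. The vectors $(J-fQ-\Lambda\lambda_i)x_i$ and $(J-fQ+f-\Lambda\lambda_j)y_j$ are bounded independently of $f$ and $\Lambda$. By Lemma~\ref{L1}(ii),
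\[
|a_{ji}(f)|\le\frac{C}{|f+\Lambda(\lambda_i-\lambda_j)|},
\]
with $C$ independent of $f$, $\Lambda$ and $R$. If $\Lambda>2R$, the denominator is smaller than $R$ for at most one pair $(i,j)$. That pair contributes at most $\sqrt{w_iw_j}\le\zeta$ to $a$. So $|a(f)|\le\zeta+Cm/R$, while $|\sum_iw_ia_i(f)|\le C'/R$ by (\ref{tail}).

Taking first $R$ and then $\Lambda$ large, we get $\sup_f|a-\sum_iw_ia_i|\le2\zeta$. Since $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{L5}
For each $s\in(0,1)$, the function $e^{ifs}$ is a pointwise limit of elements of $\K$.
\end{lemma}

\begin{proof}
Put $t_0=1-s$. Take $J$ as in (\ref{Kr}), with $n$ odd, and a step $Q$ such that $n_-/n\to\sin^2(\pi t_0/2)$ as $n\to\infty$. By the spin representation, the site occupied in the state $v(t)=e^{-itJ}e_0$ has the binomial law with parameters $n$ and $\sin^2(\pi t/2)$. The law of large numbers gives $\|(Q-\mathbf 1_{t>t_0})v(t)\|\to0$ for every $t\in[0,1]$ with $t\ne t_0$. By Duhamel's formula and dominated convergence,
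\[
\|e^{-i(J-fQ)}e_0-e^{ifs}v(1)\|\le|f|\int_0^1\|(Q-\mathbf 1_{t>t_0})v(t)\|\,dt\to0 .
\]
Finally, $v(1)$ is $e_n$ times a phase that does not depend on $f$, and $\K$ is invariant under phases.
\end{proof}

Let $\|w\|_1\le1$. Then $\hat w\in C_0(\R)$ by the Riemann--Lebesgue lemma. Suppose that $\hat w\notin\K$. The set $\K$ is closed, convex and invariant under phases. By the Hahn--Banach theorem there are a finite complex measure $\nu$ on $\R$ and a number $M$ such that
\[
\Big|\int a\,d\nu\Big|\le M<\Big|\int\hat w\,d\nu\Big|\qquad\text{for all }a\in\K .
\]
Elements of $\K$ are bounded by $1$. So Lemma~\ref{L5} and dominated convergence give $|\int e^{ifs}d\nu(f)|\le M$ for all $s\in(0,1)$. By Fubini's theorem, $|\int\hat w\,d\nu|\le M\|w\|_1\le M$, which is a contradiction. Hence $\hat w\in\K$, and Lemma~\ref{L3} provides the equally spaced chains used in Theorem~\ref{T3}. $\Box$

\bigskip

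{\bf Data availability statement.} No simulations were run. The numbers in the text come from the displayed formulas or from \cite{S26}.

\end{document}
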